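\documentclass[pre,amsmath,amssymb,reprint]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{Weyl law and dynamics of disordered ``comb-of-comb'' networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular ``comb-of-comb'' networks are known to have spectral dimension $d_s=2$. We consider networks whose teeth are random weighted graphs attached at random times, a class that also contains random recursive and preferential attachment trees. We prove that almost every such network of $N$ beads has $[A+o(1)]N\lambda$ Laplacian eigenvalues below $\lambda$, uniformly for $1/N\ll\lambda\ll1$. The amplitude $A$ is explicit: it is a mean resistance divided by a growth entropy. For growth in discrete generations, $A$ is replaced by a log-periodic function with mean $A$, which is not constant for the regular networks. The linear law holds exactly when the mean resistance of a tooth is finite, and chain teeth with tail exponent $\gamma>1$ give $d_s=\min(\gamma,2)$. As applications we obtain the monomer displacement, the dynamic moduli, and the fluorescence depolarization with their exact prefactors.
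\end{abstract}

\maketitle

\section{Introduction}

How fast a network relaxes is decided by the small eigenvalues of its Laplacian matrix. For a macromolecule described as a generalized Gaussian structure (GGS) they set the longest relaxation times~\cite{GuBl05}, and they also govern the spreading of an excitation~\cite{BlVo05}. They are usually summarized by the spectral dimension $d_s$: the fraction of eigenvalues below $\lambda$ scales as $\lambda^{d_s/2}$~\cite{AlOr82}. This exponent fixes the slopes of the relaxation curves, but not their magnitude.

Liu, Lin, Dolgushev, and Zhang~\cite{Liu16} found $d_s=2$ for ``comb-of-comb'' networks, in which every bead receives a chain of $r-1$ new beads in every generation. They obtained it by linearizing an exact recursion for the eigenvalues. Such recursions exist for general hierarchical products of graphs~\cite{Ba09,Ba18}, and $d_s=2$ has been found for several other deterministic networks~\cite{Liu15,ErTu20,DoKr25}. These calculations rely on exact symmetry, which is lost once the teeth differ from one another. For randomly grown trees, limiting spectral distributions are known to exist~\cite{BhEvSe12}, and simulations give $d_s=2$ for Barab\'asi--Albert trees~\cite{Po25}. We are aware of no proof of this value and of no formula for the prefactor.

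Here we let the shapes, spring constants, and attachment times of the teeth be random. We prove that the number $\cN(\lambda)$ of eigenvalues below $\lambda$ in a single network of $N$ beads obeys the Weyl law
\begin{equation}\label{weyl}
\cN(\lambda)\sim A\,N\lambda,\qquad 1/N\ll\lambda\ll1,
\end{equation}
with $A$ given by Eq.~(\ref{A}) below. Throughout, $\sim$ means that the ratio tends to one. For example, $A=1$ for random recursive trees and $A=1/2$ for Barab\'asi--Albert trees. When growth proceeds in discrete generations, $A$ is the mean of a log-periodic amplitude. For the networks of Ref.~\cite{Liu16} it equals $(r-1)/(2\ln r)$, and the oscillation never dies out. We also determine how much disorder destroys the law.

Counting eigenvalues by decoupling and renewal theory goes back to Kigami and Lapidus~\cite{KiLa93} and, for random fractals, to Hambly~\cite{Ha00}. That method usually leaves the amplitude as an unevaluated integral. We evaluate it with the Lifshitz--Krein trace formula~\cite{BiYa93}, and we obtain an estimate uniform in $N$ that carries the result over to finite networks. A linear Weyl law with an explicit constant was proved by other means for Liouville quantum gravity~\cite{BeWo23}.

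Section~\ref{model} defines the networks and describes their growth. Section~\ref{spectra} derives the Weyl law and its range of validity. Section~\ref{dyn} applies it to the dynamics, and Sec.~\ref{concl} concludes.

\section{The model}\label{model}

A \emph{tooth} is a finite connected graph with positive spring constants and one marked vertex, its base. It may contain loops. Its other vertices are called its beads, and $\ell\ge0$ is their number. We regard the spring constants as conductances and let $R$ be the sum of the effective resistances between these $\ell$ beads and the base. A chain of unit springs has $R=\ell(\ell+1)/2$.

The network starts from one bead, born at time $0$. Every bead has a \emph{schedule} $0<a_1\le a_2\le\dots$, which may be finite or infinite. At age $a_j$ it becomes the base of a new tooth, whose beads are born at that moment and are its children. The schedules are independent and identically distributed (i.i.d.). The teeth are i.i.d.\ and independent of the schedules. We write $C_g$ for the network at time $g$ and $N_g$ for its number of beads. The networks of Ref.~\cite{Liu16} have $a_j=j$ and chain teeth with $\ell=r-1$.

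Let $\bar\ell=\E\ell$. We assume that there are $0<\beta<\alpha$ and $s\in(1,2]$ such that
\begin{equation}\label{hyp}
\begin{gathered}
\bar\ell\,\E\sum_je^{-\alpha a_j}=1,\qquad \E\sum_je^{-\beta a_j}<\infty,\\
\E\ell^s<\infty,\qquad \E\Big(\sum_je^{-\alpha a_j}\Big)^s<\infty .
\end{gathered}
\end{equation}
The first equation defines the growth rate $\alpha$. The growth entropy $h$ and the amplitude $A$ are
\begin{equation}\label{A}
h=\alpha\bar\ell\,\E\sum_ja_je^{-\alpha a_j},\qquad A=\frac{\E R}{h\,\bar\ell}.
\end{equation}
The probability measure $\mu=\bar\ell\,\E\sum_je^{-\alpha a_j}\delta_{a_j}$ has mean $h/\alpha$. The growth is called \emph{lattice} if $\mu$ is carried by the multiples of some positive number. In that case we take the largest such number as the unit of time and restrict $g$ to integers.

Below, $c$ denotes deterministic constants and $c^*$ denotes almost surely (a.s.) finite random ones. Both may change from line to line. Bead $v$ is born at time $b_v$, and tooth $e$ is attached at time $b_e$. We need three facts about the growth.

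(a) The beads form a supercritical Crump--Mode--Jagers branching process. Under Eq.~(\ref{hyp}), Nerman's theorem~\cite{Ne81} and its lattice version~\cite{Ga00} state that
\begin{equation}\label{W}
e^{-\alpha g}N_g\to W\quad\text{a.s.},
\end{equation}
with $W>0$ a.s.\ on the event of unbounded growth. Summing over generations gives $\E\sum_ve^{-\alpha b_v}\delta_{b_v}=U$, where $U=\sum_{k\ge0}\mu^{*k}$ is the renewal measure. Its mass on unit intervals is bounded, so $\E N_g\le ce^{\alpha g}$.

(b) The variable $M=\sup_ge^{-\alpha g}N_g$ satisfies $\E M^s<\infty$. To see this, number the beads in order of birth. Let $X_k=\sum_j\ell_je^{-\alpha a_j}$, summed over the teeth grown by the $k$th bead. The $X_k$ are i.i.d.\ with mean $1$ and finite $s$th moment. (If growth stops, we continue the list with independent dummy beads born at time $\infty$.) Nerman's martingale is
\[
S_n=1+\sum_{k\le n}e^{-\alpha b_k}(X_k-1).
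\]
Since $\E\sum_ve^{-s\alpha b_v}<\infty$, the inequalities of von Bahr--Esseen~\cite{BaEs65} and Doob show that $S^*=\sup_nS_n$ has a finite $s$th moment. Moreover, $S_{N_g}$ is the sum of $e^{-\alpha b_v}$ over the children of beads of $C_g$ that are born after $g$.

Choose $\delta>0$ such that a bead has a child at an age in $(\delta,1/\delta]$ with probability $p>0$, and call such beads fertile. At most $S^*e^{\alpha(g+1/\delta)}$ fertile beads are born in $(g-\delta,g]$, so $C_g$ contains at most $cS^*e^{\alpha g}$ of them. If $F_n$ of the first $n$ beads are fertile, then $\sup_{n\ge0}(n-2F_n/p)$ has an exponential tail. The claim follows from
\[
N_g\le cS^*e^{\alpha g}+\sup_{n\ge0}(n-2F_n/p).
\]
In particular $w=\E W$ is finite and positive. We write $M_v$ and $W_v$ for the copies of $M$ and $W$ that belong to the family founded by $v$.

(c) For an integer $m\ge0$, let $I_m$ be the set of teeth attached to beads of $C_m$ after time $m$. Let $\mathcal F_m$ contain the history up to time $m$ and the full schedules of the beads of $C_m$. Given $\mathcal F_m$, the structures growing from the teeth in $I_m$ are i.i.d. By (b) and dominated convergence, $W=\sum_{e\in I_m}e^{-\alpha b_e}\sum_{v\in e}W_v$. Therefore
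\begin{equation}\label{front}
w\bar\ell\sum_{e\in I_m}e^{-\alpha b_e}=\E[W|\mathcal F_m]\to W\quad\text{a.s.}
\end{equation}
Next, $\sum_{e\in I_m}e^{-\beta b_e}\le\sum_{b_v\le m}e^{-\beta b_v}X'_v$, where $X'_v=\sum_je^{-\beta a_j}$ is taken over the schedule of $v$. The mean of the right side is at most $ce^{(\alpha-\beta)m}$. The strong law of large numbers gives $\sum_{b_v\le k}X'_v\le c^*e^{\alpha k}$ for all $k$, so the right side is also at most $c^*e^{(\alpha-\beta)m}$. Hence, for all $m,L\ge0$,
\begin{gather}
\E\,\#\{e\in I_m:b_e\le m+L\}\le ce^{\alpha m+\beta L},\label{near}\\
\sum_{e\in I_m,\ b_e>m+L}e^{-\alpha b_e}\le c^*e^{-(\alpha-\beta)L}.\label{far}
\end{gather}

\section{Laplacian spectra}\label{spectra}

Let $0=\lambda_1^{(g)}<\lambda_2^{(g)}\le\dots$ be the eigenvalues of the weighted Laplacian matrix of $C_g$, and let $\cN_g(\lambda)$ count those smaller than $\lambda$. To \emph{pin} a bead means to delete its row and column. For a compact symmetric operator $\bB$, we let $n(\bB)$ be the number of its eigenvalues larger than $1$.

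We first assume $\E R<\infty$ and proceed in five steps. The first four concern a \emph{branch}: one tooth $e_0$, attached at time $0$ to a pinned base, together with everything that grows on its beads. The teeth of a branch also satisfy $\E\sum_ee^{-\alpha b_e}\delta_{b_e}=U$.

(1) \emph{The inverse Laplacian.} For each tooth $e$ choose vectors $\bq_v$, $v\in e$, in a space $\mathcal H_e=\mathbb R^{\ell_e}$, whose Gram matrix is the inverse Laplacian of $e$ pinned at its base. Then $\sum_{v\in e}|\bq_v|^2=R_e$. In $\bigoplus_e\mathcal H_e$, let $\bp_v$ be the sum of $\bq_u$ over $v$ and its ancestors in the branch. Let $\bp_e$ be this vector for the base of $e$, with $\bp_{e_0}=0$.

The elastic energy is a sum over teeth, and each term depends only on displacements relative to the base of that tooth. Under the Gaussian weight these relative displacements are therefore independent for different teeth. Computing covariances shows that the inverse Laplacian of the branch has entries $\bp_u\cdot\bp_v$. Thus at time $g$ the branch has $n(\lambda e^{\alpha g}\bQ_g)$ eigenvalues below $\lambda$, where
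\begin{equation}
\bQ_g=e^{-\alpha g}\sum_{b_v\le g}\bp_v\bp_v^{\top}.
\end{equation}
Let $z_v$ be $e^{-\alpha g}$ times the size at time $g$ of the family of $v$, including $v$. Expanding the $\bp_v$ gives
\begin{equation}\label{split}
\bQ_g=\bigoplus_e\bD_e+\bT+\bT^{\top},
\end{equation}
where
\[
\bD_e=\sum_{v\in e}z_v\bq_v\bq_v^{\top},\quad
\bT=\sum_e\bp_e\by_e^{\top},\quad
\by_e=\sum_{v\in e}z_v\bq_v .
\]
Here $z_v\le e^{-\alpha b_v}M_v$, and $z_v\to e^{-\alpha b_v}W_v$ as $g\to\infty$. We define $\bQ_\infty$ by inserting these limits into Eq.~(\ref{split}).

(2) \emph{A bound uniform in $g$.} We have $\bD_e\le e^{-\alpha b_e}\bB_e$ and $|\by_e|\le e^{-\alpha b_e}H_e$, where
\[
\bB_e=\sum_{v\in e}M_v\bq_v\bq_v^{\top},\qquad H_e=\sum_{v\in e}M_v|\bq_v|.
\]
The pair $(\bB_e,H_e)$ is independent of $b_e$ and $|\bp_e|$, its law does not depend on $e$, and $\E\Tr\bB=\E R\,\E M<\infty$. Put $\eta=2s/(s+1)\in(1,2)$. Since $H^2\le(\sum_vM_v)\Tr\bB$, H\"older's inequality gives
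\[
\E H^\eta\le(\E\ell^s\,\E M^s)^{1/(s+1)}(\E\Tr\bB)^{s/(s+1)}<\infty .
\]
For $\eta\le2$, the Schatten norm obeys $\|\bT\|_\eta^\eta\le\sum_i|\bT\mathbf u_i|^\eta$ in any orthonormal basis $(\mathbf u_i)$. The vectors $\by_e$ are mutually orthogonal, so
\begin{align}
\|\bT\|_\eta^\eta&\le\sum_e|\bp_e|^\eta|\by_e|^\eta\le\Theta,\label{T}\\
\Theta&=\sum_e(1+|\bp_e|^2)e^{-\eta\alpha b_e}H_e^\eta.\nonumber
\end{align}
Let $\vartheta=\bar\ell\,\E\sum_je^{-\eta\alpha a_j}<1$. The teeth $k$ generations after $e_0$ contribute $\vartheta^k(1+k\E R/\bar\ell)\E H^\eta$ to $\E\Theta$. Hence $\E\Theta<\infty$.

Weyl's inequality $n(\mathbf X+\mathbf X')\le n(2\mathbf X)+n(2\mathbf X')$ now gives, for all $x>0$ and all $g\le\infty$,
\begin{equation}\label{Xi}
n(x\bQ_g)\le\Xi(x)\equiv\sum_en(2xe^{-\alpha b_e}\bB_e)+(4x)^\eta\Theta .
\end{equation}
The mean number of teeth with $e^{\alpha b_e}<y$ is at most $cy$, and it is zero for $y\le1$. Applying this to each eigenvalue $y$ of $2x\bB$, we find
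\begin{equation}\label{EXi}
\E\,\Xi(x)\le cx\,\E\big[\Tr\bB\;\mathbf 1_{2x\|\bB\|>1}\big]+cx^\eta .
\end{equation}
Thus $\E\,\Xi(x)$ is finite, and it is $o(x)$ as $x\to0$.

In particular, only finitely many of the norms $e^{-\alpha b_e}\|\bB_e\|$ exceed any given positive number. Each block $\bD_e$ converges as $g\to\infty$, so their direct sum converges in norm. The first inequality of Eq.~(\ref{T}) also applies to differences, so $\bT$ converges by dominated convergence. We conclude that $\bQ_\infty$ is compact and nonnegative, and that
\begin{equation}\label{conv}
\|\bQ_g-\bQ_\infty\|\to0\quad\text{a.s.}
\end{equation}

(3) \emph{A sum rule.} Let $\bP$ project onto the orthogonal complement of $\mathcal H_{e_0}$. Then $\bP\bQ_\infty\bP$ is the direct sum of the operators $e^{-\alpha b_e}\bQ_\infty^{(e)}$ over the teeth $e$ based on beads of $e_0$. The $\bQ_\infty^{(e)}$ are independent copies of $\bQ_\infty$. Put
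\[
\phi(x)=n(x\bQ_\infty)-n(x\bP\bQ_\infty\bP)\ge0 .
\]
Let $\kappa_j$ and $\kappa_j'$ be the eigenvalues of $\bQ_\infty$ and $\bP\bQ_\infty\bP$ in decreasing order. We claim that
\begin{equation}\label{krein}
\int_0^\infty\frac{\phi(x)}{x^2}dx=\sum_j(\kappa_j-\kappa'_j)=\sum_{v\in e_0}W_v|\bq_v|^2 .
\end{equation}
The first equality follows by integrating term by term. The second is a case of the Lifshitz--Krein formula, which we verify because $\bQ_\infty$ need not have a finite trace.

The $\kappa'_j$ are also the eigenvalues of $\bQ'=\bQ_\infty^{1/2}\bP\bQ_\infty^{1/2}$. The operator $\bV=\bQ_\infty-\bQ'$ is nonnegative, and $\Tr\bV=\Tr\bD_{e_0}$ is the right side of Eq.~(\ref{krein}). The sum of the $k$ largest eigenvalues is subadditive, so $\sum_j(\kappa_j-\kappa'_j)\le\Tr\bV$. Conversely, let $\mathbf\Pi$ project onto $d$ orthonormal vectors of $\ker\bQ'$ and the eigenvectors of $\bQ'$ that belong to the positive numbers among $\kappa'_1,\dots,\kappa'_k$. Ky Fan's maximum principle~\cite{Bh97} gives
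\[
\sum_{j\le k+d}\kappa_j\ge\sum_{j\le k}\kappa'_j+\Tr\mathbf\Pi\bV .
\]
Hence $\sum_j(\kappa_j-\kappa'_j)\ge\Tr\mathbf\Pi\bV-d\kappa'_k$. Letting $k\to\infty$ and then exhausting the kernel proves Eq.~(\ref{krein}).

(4) \emph{The mean counting function.} Let $f(x)=\E\,n(x\bQ_\infty)$, and put
\[
J(u)=e^{-\alpha u}f(e^{\alpha u}),\qquad J_0(u)=e^{-\alpha u}\E\phi(e^{\alpha u}).
\]
Step (3) gives
\begin{equation}\label{renew}
J=J_0+\mu*J,\qquad\int_{-\infty}^{\infty}J_0(u)\,du=\frac{w\,\E R}{\alpha}.
\end{equation}
By Eq.~(\ref{EXi}), $J$ is bounded on left half-lines and vanishes at $-\infty$. Iteration therefore yields $J=U*J_0$.

For nonlattice growth, average $J_0$ over a sliding window of length $\delta$. The average of an integrable function is directly Riemann integrable, so the key renewal theorem~\cite{Fe71} gives
\[
\frac1\delta\int_u^{u+\delta}J\ \longrightarrow\ \frac\alpha h\,\frac{w\,\E R}{\alpha}=w\bar\ell A .
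\]
As $f$ is monotone and $\delta$ is arbitrary, $f(x)\sim w\bar\ell Ax$ for $x\to\infty$. In this case we set $\Phi(x)=Ax$.

For lattice growth, $U(\{k\})\le1$ and $U(\{k\})\to\alpha/h$. Hence $J(u+m)\to(\alpha/h)\sum_{k\in\mathbb Z}J_0(u+k)$ as $m\to\infty$ through the integers. The limit is finite for almost every $u$, and then for every $u$ because $f$ is monotone. In this case we set
\[
\Phi(x)=(w\bar\ell)^{-1}\lim_{m\to\infty}e^{-\alpha m}f(e^{\alpha m}x).
\]

In both cases $\Phi$ is nondecreasing, and
\begin{equation}\label{Phi}
\Phi(e^\alpha x)=e^\alpha\Phi(x),\qquad\frac1\alpha\int_1^{e^\alpha}\frac{\Phi(x)}{x^2}dx=A .
\end{equation}
It follows that $e^{-\alpha}A\le\Phi(x)/x\le e^\alpha A$. To allow for jumps of $\Phi$, we write $\Phi_\varepsilon(x)=e^\varepsilon\Phi(e^\varepsilon x)$. Monotonicity and convergence on a finite grid of values of $u$ show that for every $\varepsilon>0$ there is $x_1\ge1$ with
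\begin{equation}\label{fsand}
\Phi_{-\varepsilon}(x)\le\frac{f(x)}{w\bar\ell}\le\Phi_\varepsilon(x)\quad\text{for }x\ge e^{-\varepsilon}x_1 .
\end{equation}

(5) \emph{A single finite network.} We return to $C_g$ and put $x=\lambda e^{\alpha g}$. Pinning all beads of $C_m$, where $m\le g$, decouples the branches that grow from $I_m$. By Cauchy interlacing,
\begin{equation}\label{inter}
0\le\cN_g(\lambda)-\sum_{e\in I_m}n\big(xe^{-\alpha b_e}\bQ^{(e)}_{g-b_e}\big)\le N_m ,
\end{equation}
where $\bQ_g=0$ for $g<0$.

Fix $\varepsilon>0$ and an integer $L\ge1$. Put $x_0=x_1e^{\alpha L}$ and $x_2=e^\alpha x_0$. For a branch, let $n^+(y)$ and $n^-(y)$ be the supremum and infimum of $n(y\bQ_g)$ over $g\ge g_0$. On the event
\[
x_2\sup_{g\ge g_0}\|\bQ_g-\bQ_\infty\|\le1-e^{-\varepsilon},
\]
both lie between $n(e^{-\varepsilon}y\bQ_\infty)$ and $n(e^\varepsilon y\bQ_\infty)$ for all $y\le x_2$. By Eq.~(\ref{conv}), the probability of this event tends to one as $g_0\to\infty$. Also, $n^\pm(y)\le\Xi(x_2)$, which is integrable. We can therefore fix $g_0$ so that
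\begin{equation}\label{npm}
\Phi_{-3\varepsilon}(y)\le\frac{\E\min\{n^\pm(y),e^{\alpha m}\}}{w\bar\ell}\le\Phi_{3\varepsilon}(y)
\end{equation}
for all $y\in[x_1,x_2]$ and all large $m$.

Take $\xi\in[x_0,x_2]$, and for $e\in I_m$ put $y_e=\xi e^{-\alpha(b_e-m)}$. Call $e$ \emph{near} if $b_e\le m+L$ and \emph{far} otherwise. For near teeth $y_e\in[x_1,x_2]$, and we set $Z_e^\pm=n_e^\pm(y_e)$. For far teeth $y_e\le e^\alpha x_1$, and we set $Z^+_e=\Xi_e(y_e)$ and $Z^-_e=0$. Let $\bar Z^\pm_e=\min\{Z_e^\pm,e^{\alpha m}\}$.

Group the teeth according to $j<b_e-m\le j+1$. Equation~(\ref{near}) and the elementary bound $\sum_{m\ge0}e^{\alpha m}\min\{1,e^{-2\alpha m}z^2\}\le cz$ give
\begin{equation}\label{slln}
\sum_me^{-2\alpha m}\E\sum_{e\in I_m}(\bar Z_e^\pm)^2\le c\sum_{j\ge0}e^{\beta j}\E\,\Xi(\xi e^{-\alpha j}).
\end{equation}
This is finite by Eq.~(\ref{EXi}). The Borel--Cantelli lemma shows that for large $m$ no term is truncated. The terms are independent given $\mathcal F_m$, and Eq.~(\ref{slln}) also bounds their variances. Consequently, a.s.,
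\begin{equation}\label{lln}
\sum_{e\in I_m}Z_e^\pm=\sum_{e\in I_m}\E[\bar Z_e^\pm|\mathcal F_m]+o(e^{\alpha m}).
\end{equation}
We use this for a finite grid of values of $\xi$ from $x_0$ to $x_2$, with consecutive ratios at most $e^\varepsilon$.

Given a large $x$, choose $m$ with $xe^{-\alpha m}\in[x_0,x_2)$, and let $\xi^-\le xe^{-\alpha m}\le\xi^+$ be the adjacent grid points. If $\lambda\le x_0e^{-\alpha(g_0+L)}$, then $g-m\ge g_0+L$, so every near branch has age at least $g_0$. The sum in Eq.~(\ref{inter}) then lies between $\sum Z_e^-$ taken at $\xi^-$ and $\sum Z_e^+$ taken at $\xi^+$.

The near terms in Eq.~(\ref{lln}) are evaluated by Eqs.~(\ref{npm}), (\ref{front}), and (\ref{far}), because $\Phi_{\pm3\varepsilon}(y_e)=e^{-\alpha b_e}\Phi_{\pm3\varepsilon}(\xi e^{\alpha m})$. For the far terms, $\E\,\Xi(y_e)\le cy_e$ with $c$ depending on $x_1$ but not on $L$. They add at most $c^*xe^{-(\alpha-\beta)L}$, by Eq.~(\ref{far}). Finally, $N_m\le Mxe^{-\alpha L}$. Altogether,
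\begin{equation}
W\Phi_{-4\varepsilon}(x)-\Delta\le\cN_g(\lambda)\le W\Phi_{4\varepsilon}(x)+\Delta ,
\end{equation}
where $\Delta=c^*xe^{-(\alpha-\beta)L}+o(x)$ as $x\to\infty$, and $c^*$ does not depend on $L$. This holds a.s.\ for all integers $L$ and rational $\varepsilon$ at once. If $W>0$, we choose $L$ so large that $\Delta$ is absorbed by changing $4\varepsilon$ to $5\varepsilon$. Since $\Phi_\varepsilon(x)=e^{\alpha g}\Phi_\varepsilon(\lambda)$, Eq.~(\ref{W}) now gives our main result.

\textbf{Theorem.} \emph{Assume Eq.~(\ref{hyp}) and $\E R<\infty$. Almost surely on the event of unbounded growth, for every $\varepsilon>0$ there is a finite $c^*$ such that}
\begin{equation}\label{main}
\Phi_{-\varepsilon}(\lambda)\le\frac{\cN_g(\lambda)}{N_g}\le\Phi_\varepsilon(\lambda)
\end{equation}
\emph{for all $g$ and $\lambda$ with $c^*/N_g\le\lambda\le1/c^*$. For nonlattice growth $\Phi(\lambda)=A\lambda$, so that $\lambda_k^{(g)}\sim k/(AN_g)$ for $1\ll k\ll N_g$. For lattice growth $\Phi(\lambda)/\lambda$ is a deterministic function of $\ln\lambda$ with period $\alpha$ and mean $A$. In both cases $d_s=2$.}

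We also record a bound that holds outside this window. The mean of $\sum_{e\in I_0}\Xi_e(xe^{-\alpha b_e})$ tends to zero with $x$, so this sum is below $1$ for some random $x>0$. Equation~(\ref{inter}) with $m=0$ then gives $\lambda_2^{(g)}\ge xe^{-\alpha g}$ for all $g$. Combining this with Eq.~(\ref{main}) and monotonicity, we obtain
\begin{equation}\label{global}
\cD_g(\lambda)\equiv\frac{\cN_g(\lambda)-1}{N_g}\le c^*\lambda
\end{equation}
for all $\lambda>0$ and all large $g$.

\emph{Values of the amplitude.} Suppose that every bead receives a tooth in every generation, $a_j=j$. With $r=1+\bar\ell$ one has $\alpha=\ln r$ and $h=r\ln r/(r-1)$, so $A=\E R/(r\ln r)$. For chains of unit springs,
\begin{equation}\label{Acomb}
A=\frac{r-1}{2\ln r}+\frac{\operatorname{Var}\ell}{2r\ln r}.
\end{equation}
Polydispersity thus always increases the mean amplitude. If the teeth arrive at Poisson times instead, then $h=1$ and $A=\E R/\bar\ell$.

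Teeth consisting of one unit spring give $A=1/h$. They produce the standard models of growing trees~\cite{HoJa17}. A Poisson schedule gives the random recursive tree, with $A=1$. Two children at independent exponential ages give the binary search tree, with $A=2$. These values agree with the mean Wiener indices, $N^2\ln N$ and $2N^2\ln N$ to leading order~\cite{Ne02}, since the Wiener index of a tree equals $N\sum_{k\ge2}1/\lambda_k$.

In preferential attachment, a bead with $k$ children has its next child at rate $k+\theta$, where $\theta>0$. The birth intensity at age $a$ is $\theta e^a$, and the number of children by that age has second moment $O(e^{2a})$. Thus Eq.~(\ref{hyp}) holds with $\alpha=1+\theta$, and
\begin{equation}
A=\frac{\theta}{1+\theta}.
\end{equation}
The Barab\'asi--Albert rule is $\theta=1$.

\emph{Persistent oscillations.} For the regular networks, Ref.~\cite{Liu16} shows that the eigenvalues of $C_g$ are the solutions of $\Lambda(\lambda)=\lambda_k^{(g-1)}$. In partial fractions,
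\[
\Lambda(\lambda)=\lambda-1+\sum_{i=1}^{r-1}\frac{c_i}{\lambda_i^*-\lambda},\qquad c_i>0,
\]
with $\Lambda(0)=0$ and $\Lambda'(0)=r$. Here
\begin{equation}\label{chain}
\lambda_i^*=4\sin^2\frac{(2i-1)\pi}{4\ell+2},\qquad i=1,\dots,\ell,
\end{equation}
are the eigenvalues of a pinned chain, taken at $\ell=r-1$. The function $\Lambda$ maps $[0,\lambda_1^*)$ increasingly onto $[0,\infty)$. Let $\psi$ be the inverse of this branch. On the interval $\mathcal G=(\lambda_1^*,4\sin^2\frac{\pi}{2r})$, between its first pole and its next zero, $\Lambda$ is negative. Hence $\cN_g=r^{g-1}$ on $\mathcal G$, and $\cN_g(\psi(y))=\cN_{g-1}(y)$. It follows that $\cN_g/N_g=r^{-k-1}$ on the $k$th iterate $\psi^k(\mathcal G)$ for all $g>k$.

Since $\psi(y)\le y/r$ and $r\psi'(y)=1+O(y)$, the derivative $\prod_{i<k}r\psi'(\psi^i(y))$ of $r^k\psi^k$ converges locally uniformly to a positive limit. So $r^k\psi^k$ tends to a strictly increasing function $\chi$, and Eq.~(\ref{main}) gives $\Phi=1/r$ on the whole interval $\chi(\mathcal G)$. Therefore $\Phi(\lambda)/\lambda$ is not constant for any $r\ge2$. The flat density of states reported in Ref.~\cite{Liu16} holds only on logarithmic average.

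\emph{Breakdown of the linear law.} Suppose that Eq.~(\ref{hyp}) holds but $\E R=\infty$. Multiply the spring constants of each tooth by $\max\{1,R/k\}$. This can only raise the eigenvalues, and it replaces $R$ by $\min\{R,k\}$. Applying the theorem to the stiffened network and letting $k\to\infty$, we find
\begin{equation}\label{conv2}
\frac{\cN_g(\lambda)}{N_g\lambda}\to\infty\quad\text{for }1/N_g\ll\lambda\ll1 .
\end{equation}
The condition $\E R<\infty$ is therefore necessary as well as sufficient. For chains of unit springs it reads $\E\ell^2<\infty$.

To see what replaces the linear law, take $a_j=j$ and chains of unit springs with $\Pr(\ell>k)\asymp k^{-\gamma}$, where $1<\gamma<2$. Here $\asymp$ means that the ratio stays between two positive constants. Let $n_k$ be the mean number of eigenvalues below $\lambda$ of $C_k$ pinned at its first bead. Pinning $C_{g-k}$ inside $C_g$ leaves $N_{g-k}$ independent copies of this structure. By interlacing and the truncation argument of Eq.~(\ref{slln}), all limit points of $\cN_g(\lambda)/N_g$ lie a.s.\ in $[r^{-k}n_k,r^{-k}(n_k+1)]$. So the ratio converges to $\cD(\lambda)=\lim_kr^{-k}n_k$.

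Equation~(\ref{chain}) gives $\lambda_i^*\asymp i^2/\ell^2$. Taking $k=1$, we obtain for small $\lambda$
\[
\cD(\lambda)\ge r^{-1}\Pr(\lambda_1^*<\lambda)\asymp\lambda^{\gamma/2}.
\]
For the upper bound we use $n_k\le\E\Tr\min\{1,\lambda\mathbf G\}$, where $\mathbf G$ is the inverse of the pinned Laplacian. By step (1), $\mathbf G$ is a sum of nonnegative matrices $\mathbf G_e$, one per tooth. The nonzero eigenvalues of $\mathbf G_e$ are those of $\sum_{v\in e}N_v\bq_v\bq_v^\top$, where $N_v$ is the size of the family of $v$. The functional $\Tr\min\{1,\lambda\mathbf G\}$ is concave, and it is subadditive on nonnegative matrices by Rotfel'd's inequality~\cite{Bh97}. A tooth attached at time $k-j$ has $\E N_v=r^j$. By Jensen's inequality its mean contribution, given $\ell$, is at most
\[
\sum_{i=1}^\ell\min\{1,\lambda r^j/\lambda_i^*\}\le c\min\{y,y^2\},\qquad y=\ell\sqrt{\lambda r^j}.
\]
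The average over $\ell$ is at most $c(\lambda r^j)^{\gamma/2}$, and the mean number of such teeth is $r^{k-j-1}$. The sum over $j$ converges because $\gamma<2$. Hence
\begin{equation}
\cD(\lambda)\asymp\lambda^{\gamma/2}\quad\text{as }\lambda\to0.
\end{equation}
For $\gamma=2$ the upper bound holds with every smaller exponent, and Eq.~(\ref{conv2}) supplies the lower bound. For $\gamma>2$ the theorem applies. Thus, for all $\gamma>1$,
\begin{equation}
d_s=2\lim_{\lambda\to0}\frac{\ln\cD(\lambda)}{\ln\lambda}=\min(\gamma,2).
\end{equation}
A tail-dependent exponent is also known for ordinary random combs, where it lies between $1$ and $3/2$~\cite{DuJoWh06}.

\section{Relaxation dynamics and fluorescence depolarization}\label{dyn}

We now assume the hypotheses of the theorem and turn to the observables studied in Ref.~\cite{Liu16}. The spring constants are measured in units of $K$. Each bead has friction constant $\zeta$, and $\sigma=K/\zeta$. All results below hold for almost every network that grows without bound, with no average over the disorder.

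A constant force $F$ acting on a randomly chosen bead displaces it on average by~\cite{GuBl05}
\begin{equation}\label{Y}
\langle Y(t)\rangle=\frac{Ft}{N_g\zeta}+\frac FK\int\frac{1-e^{-\sigma\lambda t}}{\lambda}\,d\cD_g(\lambda).
\end{equation}
With $\Omega=\omega/2\sigma$ and $\nu$ beads per unit volume, the storage and loss moduli are
\begin{align}
G'(\omega)&=\nu k_BT\int\frac{\Omega^2}{\Omega^2+\lambda^2}\,d\cD_g(\lambda),\label{G1}\\
G''(\omega)&=\nu k_BT\,\Omega\int\frac{\lambda}{\Omega^2+\lambda^2}\,d\cD_g(\lambda).\label{G2}
\end{align}
By Eq.~(\ref{global}) and integration by parts, the integrals in Eqs.~(\ref{Y}) and (\ref{G2}) differ by bounded amounts from $\int_{\lambda_0}^1\cD_g(\lambda)\lambda^{-2}d\lambda$. Here $\lambda_0=1/\sigma t$ and $\lambda_0=\Omega$, respectively. For $1/N_g\ll\lambda_0\ll1$, Eqs.~(\ref{Phi}) and (\ref{main}) show that the last integral is $[A+o(1)]\ln(1/\lambda_0)$. Therefore, for both lattice and nonlattice growth,
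\begin{align}
\langle Y(t)\rangle&\sim\frac{AF}{K}\ln\sigma t,&&1\ll\sigma t\ll N_g,\\
G''(\omega)&\sim\nu k_BT\,A\,\Omega\ln\frac1\Omega,&&1/N_g\ll\Omega\ll1 .
\end{align}
The loss modulus thus carries a logarithmic factor that a pure power law misses.

For energy transfer, let the rate across a bond be $\tilde k$ times its weight, and put $\tau=\tilde kt$. The mean probability of finding the excitation on its initial site is~\cite{BlVo05}
\begin{equation}\label{P}
\langle P(t)\rangle=\frac1{N_g}+\int e^{-\lambda\tau}d\cD_g(\lambda).
\end{equation}
We integrate Eqs.~(\ref{G1}) and (\ref{P}) by parts and rescale $\lambda$. Equation~(\ref{main}) applies on compact ranges of the rescaled variable, and Eq.~(\ref{global}) controls the rest. For $1\ll\tau\ll N_g$ and $1/N_g\ll\Omega\ll1$ this gives
\begin{align}
\langle P(t)\rangle&\sim\int_0^\infty e^{-u}\,\Phi(u/\tau)\,du,\\
G'(\omega)&\sim\nu k_BT\int_0^\infty\frac{2u\,\Phi(u\Omega)}{(1+u^2)^2}\,du .
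\end{align}
For nonlattice growth these become
\begin{equation}\label{final}
\langle P(t)\rangle\sim\frac{A}{\tilde kt},\qquad G'(\omega)\sim\frac{\pi A\,\nu k_BT}{4\sigma}\,\omega .
\end{equation}
The loss tangent is then $G''/G'\sim(2/\pi)\ln(\sigma/\omega)$, whatever the teeth and the schedule.

For lattice growth, the prefactors in Eq.~(\ref{final}) are the means of log-periodic functions. A Fourier mode $\lambda^{iq}$ of $\Phi(\lambda)/\lambda$ enters $\langle P\rangle$ with the factor $\Gamma(2+iq)$, and it enters $G'$ with the factor $\Gamma(\frac{3+iq}2)\Gamma(\frac{1-iq}2)$. Neither factor vanishes. For the regular networks, the waviness seen numerically in Ref.~\cite{Liu16} therefore survives in $\langle P\rangle$ and $G'$ at arbitrarily large size. In $\langle Y\rangle$ and $G''$ it is of lower order.

\section{Conclusions}\label{concl}

We have shown that $d_s=2$ does not depend on the symmetry of ``comb-of-comb'' networks. Under the growth conditions~(\ref{hyp}) it holds for all teeth of finite mean resistance. It sharpens to a Weyl law with the explicit amplitude $A=\E R/(h\bar\ell)$, valid for a single network throughout the scaling window. The same amplitude sets the size of the monomer displacement, the dynamic moduli, and the return probability. Heavy-tailed teeth lower the spectral dimension continuously from $2$ towards $1$.

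Our results concern the integrated density of states and give no rate of convergence. We have also left open whether some disordered networks with lattice growth have a constant amplitude $\Phi(\lambda)/\lambda$.

\end{document}
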